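# Nonnegative vorticity on an infinite cylinder spreads more slowly than $t^{1/4}$

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider the 2D Euler equation on $\mathbb R\times\mathbb T$ with bounded, nonnegative, compactly supported vorticity. We prove that the diameter of the support is $O(t^\alpha)$ for an absolute constant $\alpha<1/4$. The previously known bounds were of order $t^{1/3}$ times a power of $\log t$.

## 1. Introduction

Let $S=\mathbb R\times\mathbb T$, where $\mathbb T=\mathbb R/2\pi\mathbb Z$. Write $z=(x,y)$ and $\nabla^\perp=(-\partial_y,\partial_x)$. We study
$$
\partial_t\omega+u\cdot\nabla\omega=0,\qquad u=\frac1{2\pi}\nabla^\perp\Gamma*\omega,\qquad \Gamma(z)=\frac12\log(\cosh x-\cos y).\tag{1}
$$
The unknown in [CD] is $\theta=\omega/2\pi$. For bounded, compactly supported $\omega_0$ there is a unique global Yudovich solution, and it is transported by the flow of $u$. It conserves
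$$\int\omega,\qquad\int x\,\omega,\qquad\iint\Gamma(z-z')\,\omega(z)\,\omega(z')\,dz\,dz';$$
see [BD, Proposition 2.1 and Appendix] and [CD, Lemma 2.1]. Put
$$d(t)=\sup\{|x-x'|:\ z,z'\in\operatorname{supp}\omega(t)\}.$$

**Previous results.** For $\omega_0\ge0$, Choi and Denisov [CD] proved $d(t)=O(t^{1/3}\log^2t)$. The best previous bound we know of is due to Buttà and Cavallaro [BC, Theorem 3.1]:
$$d(t)=o\big((t\log^\beta t)^{1/3}\big)\quad\text{for every }\beta>1.$$
In the whole plane the moment of inertia is also conserved. There, Marchioro's bound $O(t^{1/3})$ [M] was improved to $O((t\log t)^{1/4})$ by Iftimie, Sideris and Gamblin [ISG], and recently to $O(t^{1/4})$ by Cao, Fan and Wang [CFW].

**New result.** We lower the exponent on the cylinder from $1/3$ to a number below $1/4$.

**Theorem 1.** *There are absolute constants $\alpha<1/4$ and $C$ with the following property. For every nonzero, nonnegative, compactly supported $\omega_0\in L^\infty(S)$, the solution of (1) satisfies*
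$$d(t)\le C\,(1+d(0))\,\big(1+\|\omega_0\|_{L^\infty}\,t\big)^{\alpha}\qquad\text{for all }t\ge0.$$

Sections 2 and 3 give a short, complete proof with exponent $1/4$ and no logarithm. Sections 4–6 go below $1/4$. The gap $1/4-\alpha$ that we obtain is extremely small, and we make no claim of optimality.

**Outline.** Earlier proofs estimate the mass of vorticity beyond a section $\{x=\text{const}\}$. We use instead the first moment $W(x,t)$ of that mass, which is convex in $x$. Where a parabola of curvature $\Lambda$ touches $W$ from above, we show that $|W_t|\le C\Lambda^2$. Thus $W$ behaves like a subsolution of $W_t=C(W_{xx})^2$, the twice-integrated porous medium equation. The exponent $1/4$ is that of the dipole solution of this equation (see [V]).

If this comparison were almost sharp at a large scale, a strong maximum principle would force a rescaling of $W$ to be close to $x^2/2+t$. That profile is a uniform shear with constant Reynolds stress, and it can only be sustained by a large flux of kinetic energy. We show that such a flux is impossible. The comparison therefore improves by a fixed factor from one scale to a larger one, which gives a power gain.

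**Borrowed ideas.** The first-moment bound (5) is from [CD]. The passage from small mass to small velocity goes back to [M]. The touching arguments are those of viscosity solution theory [CIL], and the summation over scales in Lemma 8 is modelled on Young integration [Y]. A related discrete problem, on local moves that preserve the centre of mass, is studied in [PPTWZ].

Throughout, $C$ denotes absolute constants, $\langle\cdot\rangle$ is the average over $y$, and $\sigma=10^{-3}$.

## 2. Preliminaries

### Normalization

Call a solution *normalized* if
$$0\le\omega_0\le1,\qquad \omega_0\not\equiv0,\qquad \operatorname{supp}\omega_0\subset[-1,1]\times\mathbb T,\qquad \int x\,\omega_0=0.$$
Given any solution as in Theorem 1, translate it so that $\int x\omega_0=0$. Put $M=\|\omega_0\|_\infty$ and $n=\lceil d(0)\rceil$. Then $M^{-1}\omega(nz,t/M)$ is a normalized solution, as in [CD]. So it suffices to prove $d(t)\le C(1+t)^\alpha$ for normalized solutions, and we consider only these.

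Normalized solutions exist for all $t\in\mathbb R$. They are preserved by the rotation $\omega\mapsto\omega(-z,t)$ and by the time reversal $\omega\mapsto\omega(x,-y,-t)$.

### The kernel

Write $\Gamma=\frac12(|x|-\log2)+G$, where
$$G(z)=\log|1-e^{-|x|+iy}|=-\sum_{k\ne0}\frac{e^{-|k||x|+iky}}{2|k|}.$$
Then $G\in L^1(S)$, and convolution with $G/2\pi$ inverts $\Delta$ on the nonzero Fourier modes in $y$. Put $K=\nabla^\perp G/2\pi$ and $v=K*\omega$, so that $\langle v\rangle=0$. For $x\neq0$ and $|y|\le\pi$,
$$
|K(z)|\le C\frac{e^{-|x|/2}}{|z|},\qquad |\nabla^2G(z)|\le C\frac{e^{-|x|/2}}{|z|^2},\qquad \|K(x,\cdot)\|_{L^2(\mathbb T)}\le C\frac{e^{-|x|/2}}{|x|^{1/2}}.\tag{2}
$$
If $0\le f\le1$ and $\int_Sf\le\mu$, then
$$
\|K*f\|_\infty\le C\mu^{1/2},\qquad \|K*f\|_3^3\le C\mu^{5/2},\qquad \|K*f\|_2^2\le C\mu^{2-\sigma}.\tag{3}
$$
The first two bounds follow by splitting $K$ at $|z|=\mu^{1/2}$ and applying Young's convolution inequality to each piece. The third is Young's inequality with $K\in L^{2/(1+\sigma)}$ and $f\in L^{2/(2-\sigma)}$. In particular $|v|\le C$.

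### The function $W$

Let $\rho=\langle\omega\rangle$ and $m=\int\rho\,dx\le2$. Define
$$W(x,t)=\int_{\mathbb R}(x'-x)_+\,\rho(x',t)\,dx'.$$
Then $W\ge0$, $-m\le W_x\le0$ and $W_{xx}=\rho\ge0$. The Biot–Savart law becomes
$$u=v+(0,\,W_x+m/2).$$
Incompressibility gives Taylor's identity $\langle u_1\omega\rangle=\partial_x\langle v_1v_2\rangle$. Hence $W\in C^1(\mathbb R^2)$ and
$$
W_t=\int_x^\infty\langle u_1\omega\rangle\,dx'=-\langle v_1v_2\rangle.\tag{4}
$$

There is an absolute constant $C_1\ge1$ such that
$$
W(1,t)\le\int|x|\,\rho(x,t)\,dx\le C_1\qquad\text{for all }t.\tag{5}
$$
This is [CD, Proposition 3.1], and we recall the reason. Since $|\iint G(z-z')\omega(z)\omega(z')|\le Cm$, conservation of energy gives $\iint|x-x'|\rho(x)\rho(x')\le Cm$. Since $\int x\rho=0$, we have $\int|x-x'|\rho(x')\,dx'\ge m|x|$. Together these give (5).

We will use the following fact repeatedly. Suppose $f\in C^1$ is convex, $P''\le\Lambda$, and $x_*$ is a critical point of $f-P$. Then
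$$
(f-P)(x)\ge(f-P)(x_*)-\tfrac12\Lambda(x-x_*)^2.\tag{6}
$$

## 3. Comparison with parabolas

**Definition.** Let $\Lambda,B,\ell>0$. We say that $\mathcal P(\Lambda,B,\ell)$ holds if the following is true for every normalized solution, all compact intervals $I,J$, every $t_0\in J$, and every quadratic polynomial $P(x)$ with $P''=\Lambda$:

> If $W\le P$ on $(\partial I\times J)\cup(I\times\{t_0\})$, then $W\le P+B\Lambda^2|t-t_0|+\Lambda\ell^2$ on $I\times J$.

The property persists when $B$ is increased. By time reversal, it suffices to verify it for $t\ge t_0$.

**Lemma 2.** *There is an absolute constant $\bar B\ge1$ such that $\mathcal P(\Lambda,\bar B,\ell)$ holds whenever $\ell\ge1$ and $e^{-\ell/4}\le\Lambda$.*

*Proof.* Suppose that the maximum of $W-P-\bar B\Lambda^2(t-t_0)$ over $I\times(J\cap[t_0,\infty))$ exceeds $\Lambda\ell^2$. It is attained at a point $(x_*,t_*)$ with $x_*$ interior to $I$ and $t_*>t_0$. Hence $W_t(x_*,t_*)\ge\bar B\Lambda^2$.

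By (6) and the condition on $\partial I$, we have $[x_*-\ell,x_*+\ell]\subset I$. At time $t_*$, for $0<r\le\ell/2$, maximality gives
$$
r\int_{|x-x_*|\le r}\rho\le\int(2r-|x-x_*|)_+\,\rho=W(x_*+2r)+W(x_*-2r)-2W(x_*)\le4\Lambda r^2.
$$
Apply Minkowski's inequality and (2), and decompose $\{|x-x_*|\le\ell/2\}$ dyadically:
$$
\|v(x_*,\cdot,t_*)\|_{L^2(\mathbb T)}\le C\int\frac{e^{-|x-x_*|/2}}{|x-x_*|^{1/2}}\,\rho\,dx
\le C\Lambda\sum_{r=2^{-j}\ell,\ j\ge1}r^{1/2}e^{-r/4}+Ce^{-\ell/4}\le C\Lambda .
$$
By (4), $W_t(x_*,t_*)\le C\Lambda^2$. This is a contradiction if $\bar B>C$. ∎

Fix $T>0$ and put $w(a)=\sup_{0\le t\le T}W(a,t)$. Let $a\ge1$ and $L>0$. If $\mathcal P(\Lambda,B,\ell)$ holds, then
$$
w(a)\le\tfrac12\Lambda L^2\quad\Longrightarrow\quad w(a+L)\le B\Lambda^2T+\Lambda\ell^2.\tag{7}
$$
To see this, take $P=\frac12\Lambda(x-a-L)^2$, $I=[a,a+2L]$, $J=[0,T]$ and $t_0=0$. The hypothesis of $\mathcal P$ holds because $W(\cdot,0)=0$ on $I$ and $W$ is nonincreasing in $x$.

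**Lemma 3.** *Let $T$ exceed a suitable absolute constant. Suppose that $a\ge1$, $T^{-1/2}\le\varepsilon\le C_1$ and $w(a)\le\varepsilon$. Then*
$$\operatorname{supp}\omega(t)\subset\{x\le a+C(\varepsilon T)^{1/4}\}\qquad\text{for }0\le t\le T.$$

*Proof.* Let $n$ be the least integer with $2^n\ge T^3$. Put
$$\varepsilon_j=2^{-j}\varepsilon,\qquad L_j=2^{-j/48}(16\bar B\varepsilon T)^{1/4},\qquad \Lambda_j=2\varepsilon_j/L_j^2 .$$
For $0\le j<n$ and large $T$ we have $L_j\ge T^{1/16}$ and $\Lambda_j\ge T^{-5}$. So Lemma 2 gives $\mathcal P(\Lambda_j,\bar B,L_j/4)$. Moreover,
$$\bar B\Lambda_j^2T+\Lambda_j(L_j/4)^2\le\varepsilon_j/4+\varepsilon_j/8\le\varepsilon_{j+1}.$$
Iterating (7), we get $w(b)\le C_1T^{-3}$, where $b=a+\sum_{j<n}L_j\le a+C(\varepsilon T)^{1/4}$.

Thus $\int_{b+1}^\infty\rho\le C_1T^{-3}$ for $0\le t\le T$. Split $\omega$ at $x=b+1$. By (2) and (3), $|u_1|=|v_1|\le C/T$ wherever $x\ge b+2+2\log T$. A particle starting in $\{x\le1\}$ therefore stays in $\{x\le b+2\log T+C\}$ up to time $T$. Finally, $\log T\le C(\varepsilon T)^{1/4}$. ∎

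Take $a=1$ and $\varepsilon=C_1$, as allowed by (5), and use the rotation to control negative $x$. For bounded times use $|u_1|\le C$. This already proves
$$d(t)\le C(1+t)^{1/4}.$$

To go further we show that the constant $\bar B$ improves by a power at large scales.

**Proposition 4.** *There are absolute constants $c\in(0,1/10)$ and $\lambda_0>0$ such that $\mathcal P(\lambda,\lambda^c,\lambda^{-9/20})$ holds for all $0<\lambda\le\lambda_0$.*

*Proof of Theorem 1, given Proposition 4.* For large $T$, define $\lambda$ by $T=\lambda^{-2-c/2}$, and let $L=(2C_1/\lambda)^{1/2}$. By (5) and (7),
$$w(1+L)\le\lambda^{2+c}T+\lambda^{1/10}\le2\lambda^{c/2}=:\varepsilon .$$
We have $T^{-1/2}\le\varepsilon\le C_1$ and $\varepsilon T=2\lambda^{-2}$. Lemma 3 and the rotation give
$$d(T)\le C\lambda^{-1/2}=CT^{1/(4+c)}.$$
So the theorem holds with $\alpha=1/(4+c)$. ∎

The rest of the paper proves Proposition 4.

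## 4. The flux of kinetic energy

### 4.1. The local energy identity

For $s\in\mathbb R$ let
$$u^s=u-(0,\,m/2+s)=v+(0,\,W_x-s).$$
This is the velocity relative to a frame moving along the periodic direction.

Convolution with $\nabla^2G$ or $\nabla^2\Gamma$ is bounded on $L^q(S)$ for $1<q<\infty$, by the Calderón–Zygmund theorem. So $\nabla u$ and $\partial_tu=-\frac1{2\pi}\nabla^\perp\operatorname{div}(\Gamma*(u\omega))$ belong to $L^\infty_tL^q(S)$.

The field $\partial_tu+u\cdot\nabla u$ is curl-free, and by (4) its second component has zero average in $y$. It therefore equals $-\nabla p$ for a single-valued function $p$ on $S$. Taking the divergence, we find that $\tilde p=p-\langle p\rangle\in L^\infty_tW^{1,q}(S)$ satisfies
$$
\tilde p=-\frac1{2\pi}\sum_{i,j}\partial_i\partial_jG*(u^s_iu^s_j)\qquad\text{for every }s.\tag{8}
$$

Multiply $\partial_tu^s+u\cdot\nabla u^s+\nabla p=0$ by $u^s$ and average in $y$. The regularity above justifies this, and we get $\partial_tE^s+\partial_xF^s=0$, where
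$$
E^s=\tfrac12\langle|u^s|^2\rangle=\tfrac12\langle|v|^2\rangle+\tfrac12(W_x-s)^2,\qquad F^s=\big\langle u^s_1\big(\tfrac12|u^s|^2+\tilde p\big)\big\rangle .
$$
Hence there is a locally Lipschitz function $Q^0(x,t)$ with $Q^0_x=E^0$ and $Q^0_t=-F^0$. We have $E^s=E^0-sW_x+s^2/2$, and (4) gives $F^s=F^0+sW_t$. Thus
$$Q^s:=Q^0-sW+\tfrac12s^2x\qquad\text{satisfies}\qquad Q^s_x=E^s,\quad Q^s_t=-F^s.$$

For $J=[t_1,t_2]$, write $[f]_J=f(t_2)-f(t_1)$. The definition of $Q^s$ gives the following rule for changing the section and the frame:
$$
[Q^{s_1}(x_1,\cdot)]_J-[Q^s(x_0,\cdot)]_J=\Big[\int_{x_0}^{x_1}E^s\,dx\Big]_J-(s_1-s)\,[W(x_1,\cdot)]_J.\tag{9}
$$

### 4.2. Boxes

**Definition.** A triple $(x_0,s,J)$ is a *$(\Lambda,\ell)$-box* if, for some constant $c_0$,
$$|W(x,t)-c_0-s(x-x_0)|\le\Lambda\ell^2\qquad\text{for }|x-x_0|\le\ell,\ t\in J.$$
Its *flux* is $\big|[Q^s(x_0,\cdot)]_J\big|$.

By convexity, in a $(\Lambda,\ell)$-box we have, for all $t\in J$,
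$$
|W_x-s|\le4\Lambda\ell\quad\text{for }|x-x_0|\le\ell/2,\qquad\quad\int_{|x-x_0|\le\ell/2}\rho\le8\Lambda\ell.\tag{10}
$$

**Lemma 5.** *There is an absolute constant $\mu_0>0$ with the following property. Suppose that $\mu:=\Lambda\ell\le\mu_0$ and $\ell\ge\mu^{-\sigma}$. Then every $(\Lambda,\ell)$-box satisfies*
$$
\int_{|x-x_0|\le\ell/4}E^s\,dx\le C\mu^2\ell=C\Lambda^2\ell^3\qquad(t\in J),\tag{11}
$$
*and its flux is at most $C\mu^2\ell+C\mu^{8/3}\ell^2|J|$.*

*Proof.* Choose $\mu_0<1$ so that the hypotheses imply $\ell\ge100$ and $\ell e^{-\ell/16}\le\mu^2$.

*Energy.* Split $\omega$ at $|x-x_0|=\ell/2$. By (3) and (10), the inner part contributes at most $C\mu^{2-\sigma}\le C\mu^2\ell$ to $\int|v|^2$. By (2), the outer part contributes at most $Ce^{-\ell/8}$ to $|v|$ on $\{|x-x_0|\le\ell/4\}$. Together with $|W_x-s|\le4\mu$, this proves (11).

*Reduction for the flux.* Put $h=\mu^{1/9}$ and $\tau=h^3/(\mu\ell)$. It suffices to bound the flux by $C\mu^2\ell$ when $|J|\le\tau$. Indeed, a general $J$ splits into at most $1+|J|/\tau$ such intervals, and $\mu^2\ell/\tau=\mu^{8/3}\ell^2$. So let $J=[t_1,t_2]$ with $|J|\le\tau$.

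*A thin strip with little mass.* Write $I_k=[x_1-kh,x_1+kh]$. By (10) and averaging, we can choose $x_1\in[x_0-1,x_0+1]$ so that $\int_{I_4}\rho(x,t_1)\,dx\le C\mu h$.

Let $0\le\zeta\le1$ be a smooth function that equals $1$ on $I_3$, is supported in $I_4$, and satisfies $|\zeta''|\le Ch^{-2}$. By (4), $|W_t|\le E^s$. So (11) gives
$$\Big|\frac d{dt}\int\zeta\rho\Big|=\Big|\int\zeta''W_t\Big|\le Ch^{-2}\mu^2\ell=\frac{C\mu h}{\tau}.$$
Therefore $\int_{I_3}\rho\le C\mu h$ throughout $J$.

*Velocity in the strip.* Apply (3) to the vorticity in $I_3\times\mathbb T$. By (2) and (10), the remaining vorticity and the term $W_x-s$ contribute at most $C\mu/h$ to $|u^s|$ on $I_2\times\mathbb T$. Thus
$$
\|u^s\|^3_{L^3(I_2\times\mathbb T)}\le C(\mu h)^{5/2}+C\mu^3h^{-2}\le C\mu^3h^{-2},
$$
where the last step uses $h=\mu^{1/9}$. Hölder's inequality then gives $\|u^s\|_{L^1(I_1\times\mathbb T)}\le C\mu$.

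*Pressure in the strip.* In (8) write $\tilde p=p_1+p_2$, where $p_1$ comes from the restriction of $u^s_iu^s_j$ to $I_2\times\mathbb T$. Then
$$\|p_1\|_{L^{3/2}}\le C\|u^s\|^2_{L^3(I_2\times\mathbb T)}.$$
By (10), $|s|\le m+4\mu$, so $|u^s|\le C$ on all of $S$. Hence (2) and (11) give
$$|p_2|\le Ch^{-2}\mu^2\ell+Ce^{-\ell/16}\le Ch^{-2}\mu^2\ell\qquad\text{on }I_1\times\mathbb T.$$

*Conclusion.* These bounds give $\int_{I_1}|F^s|\,dx\le C\mu^3\ell h^{-2}$. Therefore
$$\Big|\frac1{2h}\int_{I_1}[Q^s(x,\cdot)]_J\,dx\Big|\le C\tau\mu^3\ell h^{-3}=C\mu^2.$$
By (11), $|Q^s(x,t)-Q^s(x_0,t)|\le C\mu^2\ell$ for $x\in I_1$ and $t\in J$. So the flux is at most $C\mu^2\ell$. ∎

The next lemma shows that, over a short time, every box contains a much narrower box with comparable $\Lambda$.

**Lemma 6.** *Put $H=2^{12}$. Let $(x_0,s,J)$ be a $(\Lambda,\ell)$-box and let $0<r\le\ell/8$. Suppose that $\mathcal P(64\Lambda,B,r)$ and $\mathcal P(128\Lambda,B,r)$ hold, and that $64B\Lambda|J|\le r^2$. Then there is an $(H\Lambda,r)$-box $(x_1,s_1,J)$ with*
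$$|x_1-x_0|\le\ell/4,\qquad|s_1-s|\le16\Lambda\ell .$$

*Proof.* Take $x_0$ as the origin of the $x$-axis. Put $I=[-\ell,\ell]$, $A=64\Lambda$, $t_1=\min J$ and $V=W-c_0-sx$. Then $|V|\le\Lambda\ell^2$ on $I\times J$. The properties $\mathcal P$ apply to $V$, because it differs from $W$ by an affine function of $x$.

Let $\kappa$ be the maximum of $V(x,t_1)-Ax^2/2$ over $I$, attained at $x_1$, and put $P=\kappa+Ax^2/2$. Since $\kappa\ge-\Lambda\ell^2$, we have $|x_1|\le\ell/4$ and
$$
V-P\le-30\Lambda\ell^2\le-30Ar^2\qquad\text{on }\partial I\times J.\tag{12}
$$
Now $\mathcal P(A,B,r)$ gives
$$
V\le P+2Ar^2\qquad\text{on }I\times J.\tag{13}
$$

Write $P=R+\frac A2(x-x_1)^2$, where $R$ is affine with slope $Ax_1$. Put $\tilde P=R+A(x-x_1)^2\ge P$. Fix $t\in J$. We claim that
$$\max_I\,(V(\cdot,t)-\tilde P)\ge-7Ar^2 .$$
Otherwise $V\le\tilde P-7Ar^2$ on $I\times\{t\}$, and also on $\partial I\times J$ by (12). Then $\mathcal P(2A,B,r)$, applied backwards from time $t$, gives
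$$V(\cdot,t_1)\le\tilde P-7Ar^2+4Ar^2+2Ar^2<\tilde P.$$
This contradicts $V(x_1,t_1)=\tilde P(x_1)$ and proves the claim.

Let $x_2$ maximize $V(\cdot,t)-\tilde P$ over $I$. By (12), $x_2$ is interior. By (13) and the claim, $\frac A2(x_2-x_1)^2\le9Ar^2$, so $|x_2-x_1|\le5r$. For $|x-x_1|\le r$, inequality (6) gives
$$V(x,t)\ge\tilde P(x)-7Ar^2-A(x-x_2)^2\ge R(x)-43Ar^2 .$$
On the same set, (13) gives $V\le R+3Ar^2$. Since $43A\le H\Lambda$, the lemma holds with $s_1=s+Ax_1$. ∎

## 5. A stable strong maximum principle

The next lemma concerns convex functions only. The *parabolic boundary* of a rectangle $I\times[t',t'']$ is $(\partial I\times[t',t''])\cup(I\times\{t'\})$.

**Lemma 7.** *For every $\epsilon\in(0,1/8]$ there is $\eta\in(0,\epsilon]$ with the following property. Let $V\in C^1([-1,1]\times[-1,0])$ be convex in $x$, and assume:*

*(i) $V\le x^2/2+t$ and $V(0,0)=0$.*

*(ii) Whenever $P(x)$ is quadratic with $\frac12\le P''\le2$, and $V\le P$ on the parabolic boundary of a subrectangle $I\times[t',t'']$, we have*
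$$V\le P+(1+\eta)(P'')^2(t-t')+\eta\qquad\text{on }I\times[t',t''].$$

*Then $V\ge x^2/2+t-\epsilon^2$ on $[-\frac12,\frac12]\times[-1,-\frac12]$.*

*Proof.* Put $g=x^2/2+t-V\ge0$. Suppose that $g(x_1,t_1)>\epsilon^2$ at a point of the smaller rectangle. The function $g-x^2/2$ is concave in $x$. So for $|x-x_1|\le\epsilon/2$,
$$
g(x,t_1)\ge\tfrac12g(x_1,t_1)+\tfrac12g(2x-x_1,t_1)-\tfrac12(x-x_1)^2\ge\epsilon^2/4.\tag{14}
$$

*A barrier.* Fix $\chi\in C_c^\infty(-\frac12,\frac12)$ with $0\le\chi\le1$ and $\chi(0)=1$. Let $\psi$ solve
$$\psi_t=2\psi_{xx}\ \text{ on }[-1,1]\times[t_1,0],\qquad\psi(\pm1,t)=0,\qquad\psi(x,t_1)=\chi\big((x-x_1)/\epsilon\big).$$
By odd periodic extension, $\psi$ is smooth, and its derivatives of order at most $3$ are bounded in terms of $\epsilon$ alone. The value $\psi(0,0)$ is positive and depends continuously on $(x_1,t_1)$, which ranges over a compact set. Hence $\psi(0,0)\ge2b$ for some $b=b(\epsilon)\in(0,\frac12]$.

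Choose $a=a(\epsilon)\in(0,\epsilon^2/4]$ so that $a|\psi_{xx}|\le\frac12$ and $a\psi_{xx}^2\le b/2$. Put $\nu=ab/2$ and
$$\Phi=x^2/2+t-a\big(\psi-b(t-t_1)\big).$$
Since $\Phi_t-\Phi_{xx}^2=ab-a^2\psi_{xx}^2$, we have
$$
\tfrac12\le\Phi_{xx}\le\tfrac32,\qquad\Phi_{xx}^2+\nu\le\Phi_t\le3.\tag{15}
$$
By (14) and $g\ge0$, we have $V\le\Phi$ on the parabolic boundary of $[-1,1]\times[t_1,0]$. On the other hand, $(V-\Phi)(0,0)\ge2\nu$.

*Touching.* Let $t_*>t_1$ be the first time at which $\max_x(V-\Phi)=\nu$, and let $x_*$ be a maximum point. It is interior, and by (6) its distance from $\pm1$ is at least $\sqrt\nu$. Put
$$\kappa=\nu/10,\qquad A=\Phi_{xx}(x_*,t_*),\qquad\beta=\Phi_t(x_*,t_*)-\kappa\in(0,3],$$
$$\Pi(x)=\Phi(x_*,t_*)+\Phi_x(x_*,t_*)(x-x_*)+\tfrac12(A+\kappa)(x-x_*)^2.$$
By Taylor's formula there is $r=r(\epsilon)\in(0,\sqrt\nu]$ such that
$$\Phi(x,t)\le\Pi(x)-\beta(t_*-t)\qquad\text{for }|x-x_*|\le r,\quad\max(t_1,t_*-r^2)\le t\le t_*.$$

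Let $\tau=\kappa r^2/6$, so that $\beta\tau\le\kappa r^2/2\le\nu$. Put $t'=\max(t_1,t_*-\tau)$ and
$$P=\Pi+\tfrac12\kappa(x-x_*)^2+\nu-\beta\tau .$$
Then $V\le P$ on the parabolic boundary of $[x_*-r,x_*+r]\times[t',t_*]$:

- On the sides, $V\le\Phi+\nu\le\Pi+\nu\le P$.
- On the bottom, if $t'=t_*-\tau$, then $V\le\Phi+\nu\le\Pi-\beta\tau+\nu\le P$.
- On the bottom, if $t'=t_1$, then $V\le\Phi\le\Pi\le P$.

We have $P''=A+2\kappa\in[\frac12,2]$ and $V(x_*,t_*)-P(x_*)=\beta\tau$. So (ii) gives
$$\beta\le(1+\eta)(A+2\kappa)^2+\eta/\tau\le A^2+7\kappa+4\eta+\eta/\tau .$$
By (15), $\beta\ge A^2+9\kappa$. This is a contradiction once $4\eta+\eta/\tau<2\kappa$, a condition on $\eta$ that depends only on $\epsilon$. ∎

## 6. Induction on scales: proof of Proposition 4

### 6.1. Set-up

Let $N=H^{1/\sigma}$, which is an absolute integer constant. Let $\delta\in(0,\sigma/12]$, so that $N^\delta\le2$, and let $\lambda>0$ be small. We will fix $\delta$ in Section 6.3. The constants $C$ below do not depend on $\delta$ or $\lambda$, nor on the parameters $\epsilon,\eta$ of Section 6.3. Define
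$$
\ell_{\min}=\lambda^{-\sigma},\qquad\ell_*=\lambda^{-2/5},\qquad\ell_{\max}=\lambda^{-9/20},\qquad B(\ell)=\bar B\min\{1,(\ell_*/\ell)^\delta\}.
$$
Note that $B(\gamma\ell)\le\gamma^{-\delta}B(\ell)$ for $0<\gamma\le1$.

Call a pair $(\Lambda,\ell)$ *admissible* if
$$\ell_{\min}\le\ell\le\ell_{\max}\qquad\text{and}\qquad(\ell/\ell_{\max})^\sigma\le\Lambda/\lambda\le(\ell_{\max}/\ell)^\sigma .$$
An admissible pair satisfies
$$
\lambda^{1+\sigma}\le\Lambda\le\lambda^{1-\sigma},\qquad\lambda\le\Lambda\ell\le\lambda^{1/2},\qquad B(\ell)\ge\lambda^\sigma.\tag{16}
$$
So, for small $\lambda$, Lemmas 2 and 5 apply to every admissible pair. Moreover, $N^\sigma=H$. Hence, if $(\Lambda,\ell)$ is admissible, then
$$
(\Lambda',\ell')\text{ is admissible whenever }\ \ell_{\min}\le\ell'\le\ell/N\ \text{ and }\ H^{-1}\le\Lambda'/\Lambda\le H.\tag{17}
$$

Call a scale $r$ *good* if $\mathcal P(\Lambda,B(\ell),\ell)$ holds for all admissible pairs with $\ell\le r$. By Lemma 2, $\ell_*$ is good. We will show that $\ell_{\max}$ is good.

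### 6.2. The flux at a good scale

**Lemma 8.** *Let $(\Lambda,r)$ be admissible, with $r\ge\lambda^{-3/8}$, and suppose that $r$ is good. Then the flux of every $(\Lambda,r)$-box $(x_0,s,J)$ is at most*
$$C\Lambda^2r^3+CB(r)\Lambda^3r\,|J| .$$

*Proof.* Put
$$\Lambda_j=H^j\Lambda,\qquad r_j=N^{-j}r,\qquad B_j=2^jB(r)\ge B(r_j),\qquad\tau_j=\frac{r_j^2}{B_j\Lambda_j}.$$
Let $n$ be the largest index with $r_n\ge\ell_{\min}$. By (17), the pairs $(\Lambda_j,r_j)$ are admissible for $0\le j\le n$. Let $D_j$ be the supremum of the fluxes of $(\Lambda_j,r_j)$-boxes with $|J|\le\tau_j$. It is finite by Lemma 5.

Let $j<n$ and take such a box. Divide $J$ into $\tau_j/\tau_{j+1}=2HN^2$ equal intervals. By (17) and goodness, both $\mathcal P(64\Lambda_j,B_{j+1},r_{j+1})$ and $\mathcal P(128\Lambda_j,B_{j+1},r_{j+1})$ hold. Also $64B_{j+1}\Lambda_j\tau_{j+1}\le r_{j+1}^2$. So on each subinterval $J'$, Lemma 6 provides a $(\Lambda_{j+1},r_{j+1})$-box $(x_1,s_1,J')$.

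Compare the two boxes on $J'$ using (9). The first term on the right of (9) is at most $C\Lambda_j^2r_j^3$ in absolute value, by (11). The second is at most $16\Lambda_jr_j\cdot2\Lambda_jr_j^2$. Summing over the subintervals gives
$$D_j\le\frac{\tau_j}{\tau_{j+1}}\big(D_{j+1}+C\Lambda_j^2r_j^3\big).$$
Since $H$ and $N$ are absolute constants, it follows that
$$\frac{D_j}{\tau_j}\le\frac{D_{j+1}}{\tau_{j+1}}+CB_j\Lambda_j^3r_j .$$

At the last scale, Lemma 5 gives
$$\frac{D_n}{\tau_n}\le CB_n\Lambda_n^3r_n+C(\Lambda_nr_n)^{8/3}r_n^2 .$$
We have $r_n<N\lambda^{-\sigma}$. So (16) yields
$$(\Lambda_nr_n)^{8/3}r_n^2\le C\lambda^{8/3-22\sigma/3}\le C\lambda^{2.65},\qquad\text{while}\qquad B(r)\Lambda^3r\ge\lambda^{3+4\sigma-3/8}\ge\lambda^{2.65}.$$

Finally, $B_j\Lambda_j^3r_j=(2H^3/N)^jB(r)\Lambda^3r$, and $2H^3/N\le\frac12$. Summing over $j$ gives $D_0/\tau_0\le CB(r)\Lambda^3r$. For a general $J$ the flux is at most $(1+|J|/\tau_0)D_0$, which is the stated bound. ∎

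### 6.3. The inductive step

We choose the parameters in the following order.

1. Choose $\epsilon\le1/N$, with $1/\epsilon$ an integer, so small that inequality (23) below is false. The constant in (23) is absolute.
2. Take $\eta\le\epsilon$ from Lemma 7.
3. Choose $\delta\in(0,\sigma/12]$ with $\eta^{-\delta}\le1+\eta$.
4. Take $\lambda$ so small that, in addition to the earlier requirements, $\eta\ell_*\ge\lambda^{-3/8}$.

**Lemma 9.** *Let $(\Lambda,\ell)$ be admissible, with $\ell\ge\ell_*$, and suppose that $\ell/2$ is good. Then $\mathcal P(\Lambda,B(\ell),\ell)$ holds.*

*Proof.* Write $B=B(\ell)$ and $\tau=\ell^2/(B\Lambda)$. We have $B(\epsilon\ell)\le B(\eta\ell)\le(1+\eta)B$. By (17) and goodness,
$$
\mathcal P\big(k\Lambda,(1+\eta)B,\eta\ell\big)\quad\text{holds for all }k\in[\tfrac12,2].\tag{18}
$$

Suppose that $\mathcal P(\Lambda,B,\ell)$ fails for some solution and some $I,J,t_0,P$. By time reversal we may assume that it fails at a time after $t_0$. Let $t_*>t_0$ be the first time at which
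$$\max_I\,(W(\cdot,t)-P)=B\Lambda^2(t-t_0)+\Lambda\ell^2 ,$$
and let $x_*$ be a maximum point. It is interior to $I$, and (6) gives $[x_*-\ell,x_*+\ell]\subset I$. By (18) with $k=1$,
$$B\Lambda^2(t_*-t_0)+\Lambda\ell^2\le(1+\eta)B\Lambda^2(t_*-t_0)+\eta^2\Lambda\ell^2 .$$
Hence $t_*-t_0\ge(1-\eta^2)\tau/\eta\ge\tau$.

*Step 1: $W$ is close to a rising parabola.* Put $s_*=P'(x_*)$. For $(\xi,\vartheta)\in[-1,1]\times[-1,0]$, define
$$V(\xi,\vartheta)=\frac{W(x_*+\ell\xi,\ t_*+\tau\vartheta)-W(x_*,t_*)-s_*\ell\xi}{\Lambda\ell^2}.$$
The choice of $t_*$ gives hypothesis (i) of Lemma 7. Hypothesis (ii) follows by rescaling (18), since $2\eta^2\le\eta$. Therefore
$$
-\epsilon^2\le V(\xi,\vartheta)-\xi^2/2-\vartheta\le0\qquad\text{for }|\xi|\le\tfrac12,\quad-1\le\vartheta\le-\tfrac12.\tag{19}
$$

Put $J_*=[t_*-\tau,\ t_*-\tau/2]$. For $0\le\xi\le\frac14$, put
$$X(\xi)=x_*+\ell\xi,\qquad s(\xi)=s_*+\Lambda\ell\xi .$$
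Divide $J_*$ into $\epsilon^{-2}$ intervals $J'$ of length $\epsilon^2\tau/2$. Then every triple $(X(\xi),s(\xi),J')$ is a $(\Lambda,\epsilon\ell)$-box. Indeed, let $\vartheta'$ correspond to the left endpoint of $J'$. For $|\xi'-\xi|\le\epsilon$ and $0\le\vartheta-\vartheta'\le\epsilon^2/2$, (19) gives
$$\big|V(\xi',\vartheta)-\vartheta'-\xi^2/2-\xi(\xi'-\xi)\big|\le\epsilon^2 .$$
The pair $(\Lambda,\epsilon\ell)$ is admissible, and the scale $\epsilon\ell\ge\lambda^{-3/8}$ is good. So (10), (11) and Lemma 8 apply to these boxes.

*Step 2: the fluxes are small.* By Lemma 8, each of these boxes has flux at most
$$C\Lambda^2(\epsilon\ell)^3+CB\Lambda^3\epsilon\ell\cdot\epsilon^2\tau\le C\epsilon^3\Lambda^2\ell^3 .$$
Summing over the $\epsilon^{-2}$ intervals, we get
$$
\big|[Q^{s(\xi)}(X(\xi),\cdot)]_{J_*}\big|\le C\epsilon\Lambda^2\ell^3\qquad\text{for }0\le\xi\le\tfrac14.\tag{20}
$$

*Step 3: the stored energy is almost constant.* Let $t\in J_*$. Cover $[X(0),X(\frac14)]$ by at most $1/\epsilon$ intervals of radius $\epsilon\ell/4$ centred in it. Since $\frac12\langle|v|^2\rangle\le E^s$ for every $s$, (11) gives
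$$\int_{X(0)}^{X(1/4)}\langle|v|^2\rangle\,dx\le C\epsilon^2\Lambda^2\ell^3 .$$
By (10), $|W_x(X(\xi),t)-s_*-\Lambda\ell\xi|\le4\epsilon\Lambda\ell$. So $\int_{X(0)}^{X(1/4)}E^{s_*}\,dx$ differs from the time-independent number $\frac12\Lambda^2\ell^3\int_0^{1/4}\xi^2\,d\xi$ by at most $C\epsilon\Lambda^2\ell^3$. Thus
$$
\Big|\Big[\int_{X(0)}^{X(1/4)}E^{s_*}\,dx\Big]_{J_*}\Big|\le C\epsilon\Lambda^2\ell^3.\tag{21}
$$

*Step 4: contradiction.* By (19),
$$
\big(s(\tfrac14)-s_*\big)\,\big[W(X(\tfrac14),\cdot)\big]_{J_*}\ge\frac{\Lambda\ell}4\Big(\frac12-\epsilon^2\Big)\Lambda\ell^2\ge\frac{\Lambda^2\ell^3}{16}.\tag{22}
$$
Apply (9) on $J_*$ with $(x_0,s)=(X(0),s_*)$ and $(x_1,s_1)=(X(\frac14),s(\frac14))$. The left side of (22) is one of its four terms, and the other three are bounded by (20) and (21). Hence
$$
\frac1{16}\le C\epsilon\tag{23}
$$
with an absolute constant $C$. This contradicts the choice of $\epsilon$. ∎

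### 6.4. Conclusion

The scale $\ell_*$ is good. By Lemma 9, if $r\ge\ell_*$ is good, then so is $\min(2r,\ell_{\max})$. Hence $\ell_{\max}$ is good.

The pair $(\lambda,\ell_{\max})$ is admissible, and for small $\lambda$,
$$B(\ell_{\max})=\bar B\lambda^{\delta/20}\le\lambda^{\delta/40}.$$
So $\mathcal P(\lambda,\lambda^{\delta/40},\lambda^{-9/20})$ holds. The parameters $\epsilon,\eta,\delta$ and the threshold for $\lambda$ are all absolute. This proves Proposition 4 with $c=\delta/40$, and therefore Theorem 1 with
$$\alpha=\frac1{4+\delta/40}<\frac14 .\qquad∎$$
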